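\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Gr\"unbaum inequality with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 52A20, 52A40}
\keywords{log-concave function, Gr\"unbaum inequality, localization}

\begin{abstract}
We prove that an inequality between weighted integrals over two opposite rays holds for all centered log-concave functions on $\R^n$ as soon as it holds for exponential functions on truncated cones. This determines the best constant in
$\int_0^\infty s^{p-1}f(-s\theta)ds\le C\int_0^\infty s^{p-1}f(s\theta)ds$
for every $p>0$. For $p\le 1+\sqrt n$ it equals $\Gamma(p)^{-1}\int_0^n s^{p-1}e^sds$. We also find the best constant in the inequality of Fradelizi, Meyer and Yaskin for sections of a convex body by opposite cones.
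\end{abstract}

\maketitle

\section{Introduction}

By Gr\"unbaum's theorem \cite{G}, a hyperplane through the center of mass of a convex body in $\R^d$ leaves at least the fraction $(\frac d{d+1})^d$ of the volume on each side.

Call a function $f\ge0$ on $\R^n$ \emph{centered} if $0<\int f<\infty$ and $\int xf(x)dx=0$. Meyer, Nazarov, Ryabogin and Yaskin \cite{MNRY} proved the sharp functional inequality
\begin{equation}\label{old}
\int_0^\infty f(s\theta)ds\ge e^{-n}\int_{-\infty}^\infty f(s\theta)ds
\end{equation}
for centered log-concave $f$ and $\theta\in S^{n-1}$. Myroshnychenko, Stephen and Zhang \cite{MSZ} found the best constant for $\gamma$-concave functions, $\gamma>0$, and thereby for halves of sections of convex bodies. For later developments see \cite{SY,LY,FLLMT,MRTY}.

These papers grew out of the work of Fradelizi, Meyer and Yaskin \cite{FMY}, who considered a more general problem, with opposite cones in place of opposite half-spaces. Its functional form is to find the smallest $C$ such that
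\begin{equation}\label{moment}
\int_0^\infty s^{p-1}f(-s\theta)ds\le C\int_0^\infty s^{p-1}f(s\theta)ds
\end{equation}
for all centered $f$ in a given concavity class. Inequality (\ref{old}) is the case $p=1$. For $p=n+1$, Ball's theorem \cite{Ba} and the Minkowski--Radon inequality give $C=n^{n+1}$. For the remaining $p>1$ and $n\ge2$ we are aware only of non-sharp estimates, such as those in \cite{FMY}. Here we solve the problem for all $p$, and in fact for all weights.

Fix $0\le\gamma\le1$. A function $f$ is \emph{$\gamma$-concave} if the set $\{f>0\}$ is convex and $f^\gamma$ (or $\log f$, if $\gamma=0$) is concave on it. Put
$$
E(t)=(1+\gamma t)_+^{1/\gamma}\quad(\gamma>0),\qquad E(t)=e^t\quad(\gamma=0).
$$
A function is \emph{$\gamma$-affine on} a convex set $K$ if it vanishes off $K$, is positive in the interior of $K$, and equals $E(\lambda)$ on $K$ for some affine $\lambda$. A $\gamma$-affine function $g$ on $[-a,b]$, where $0<a,b<\infty$, is \emph{admissible} if
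\begin{equation}\label{adm}
\int_{-a}^b s(s+a)^{n-1}g(s)ds\ \ge\ 0\ \ge\ \int_{-a}^b s(b-s)^{n-1}g(s)ds .
\end{equation}
It is a \emph{cone profile} if the first integral is zero.

\begin{theorem}\label{main}
Let $0\le\gamma\le1$ and $\theta\in S^{n-1}$.

{\rm(a)} If $f$ is a centered $\gamma$-concave function on $\R^n$ with bounded support, then there are a finite measure $\Pi$ and a jointly measurable family of admissible functions $g_\nu$ such that
$$
f(s\theta)=\int g_\nu(s)\,d\Pi(\nu)\qquad\text{for almost every }s\in\R.
$$
Conversely, every admissible function is of the form $f(s\theta)$ for such an $f$.

{\rm(b)} Let $u,v\ge0$ be measurable functions on $(0,\infty)$. The inequality
\begin{equation}\label{weights}
\int_0^\infty u(s)f(-s\theta)ds\le\int_0^\infty v(s)f(s\theta)ds
\end{equation}
holds for all centered $\gamma$-concave $f$ on $\R^n$ if and only if it holds with $f(s\theta)$ replaced by an arbitrary cone profile $g(s)$.
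\end{theorem}

Up to scaling, cone profiles depend on one parameter. For $1+\gamma\beta\ge0$ set
$$
I_k(\beta)=\int_0^1r^{k-1}E(\beta r)dr,\qquad M_k(\beta)=\frac{I_{k+1}(\beta)}{I_k(\beta)},\qquad M=M_n.
$$

\begin{theorem}\label{const}
For every $p>0$ the best constant in {\rm(\ref{moment})} for centered $\gamma$-concave functions on $\R^n$ is finite and equals
\begin{equation}\label{C}
C_{n,p}(\gamma)=\sup_{\beta:\,1+\gamma\beta>0}\
\frac{\int_0^{M(\beta)}(M(\beta)-r)^{p-1}E(\beta r)dr}{\int_{M(\beta)}^1(r-M(\beta))^{p-1}E(\beta r)dr}.
\end{equation}
In particular,
\begin{align}
C_{n,p}(0)&=\frac1{\Gamma(p)}\int_0^ns^{p-1}e^sds&&\text{if }p\le1+\sqrt n,\label{C0}\\
C_{n,p}(\tfrac1m)&=\frac{\Gamma(p+m+1)}{\Gamma(p)\Gamma(m+1)}\int_0^{\frac n{m+1}}s^{p-1}(1+s)^mds&&\text{if }p\le2,\ m\ge1.\label{Cm}
\end{align}
For $1\le p\le n$ we have
\begin{equation}\label{two}
(p/e)^pe^n\le C_{n,p}(0)\le(p/e)^pe^{n+2\sqrt n},
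\end{equation}
and formula {\rm(\ref{C0})} is false when $e\sqrt n\le p\le n$.
\end{theorem}

For $p=1$, (\ref{C0}) is (\ref{old}). We do not locate the exact value of $p$ at which (\ref{C0}) stops being true, and we make no claims for $\gamma<0$ or $\gamma>1$.

The versions for convex bodies correspond to $\gamma=1/m$ with $m$ a positive integer. In the two corollaries, $K$ is a convex body in $\R^d$ with centroid at the origin and $d=n+m$.

\begin{corollary}\label{cones}
Let $F$ be an $m$-dimensional subspace and let $Q\subset F^\perp$ be a closed cone with vertex at the origin whose linear span has dimension $p$, $1\le p\le n$. Then
$$
\vol_{m+p}(K\cap(F-Q))\le C_{n,p}(\tfrac1m)\vol_{m+p}(K\cap(F+Q)),
$$
and the constant is the best possible for all $n,m,p$.
\end{corollary}

Theorem 1(1) of \cite{FMY} gives this with the constant
$$
n^p\Big(1+\frac n{m+1}\Big)^m\binom{m+p}p\binom{d+1}{n+1}^{-\frac p{n+1}}.
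$$
For $p=2$ our constant is $1+(n-1)(\frac{d+1}{m+1})^{m+1}$. Thus two hyperplanes through the centroid cut $K$ into four wedges, and the ratio of the volumes of opposite wedges is at most $1+(\frac{d+1}{d-1})^{d-1}<1+e^2$.

\begin{corollary}\label{centroids}
Let $Y$ be a subspace of dimension $m+1$, let $\theta\in Y$ be a unit vector, and let $w$ be the width of $K\cap Y$ in the direction $\theta$. Then the centroid $c$ of $K\cap Y$ satisfies the sharp inequality
$$
|\langle c,\theta\rangle|\le D\,w,\qquad D=\sup_{\beta>-m}\big(M_n(\beta)-M_1(\beta)\big)\quad(\gamma=1/m).
$$
\end{corollary}

Myroshnychenko, Tatarko and Yaskin \cite{MTY} proved this for projections onto hyperplanes, where $D<0.2017$. They also indicated the formula for other projections and mentioned the question for sections.

The first step of our proof is the localization method of Lov\'asz and Simonovits \cite{LS}, in the form due to Fradelizi and Gu\'edon \cite{FG1,FG2}. The description of extreme points in Section \ref{extreme} is their result, which we reprove in the case needed. Passing to exponential functions and then to a cone is also the plan of \cite{MNRY}, but both steps are carried out differently here, so as not to depend on the weights.

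\section{The examples}\label{examples}

Write $x=(x_1,x')$ and take $\theta=(1,0,\dots,0)$. If $g$ is a cone profile on $[-a,b]$, then
\begin{equation}\label{model}
f(x)=g(x_1)\mathbf 1_{\{|x'|\le x_1+a\}}
\end{equation}
is $\gamma$-affine on a truncated cone, it is centered, and $f(s\theta)=g(s)$. This proves the ``only if'' part of Theorem \ref{main}(b). If $g$ is merely admissible, replace $x_1+a$ in (\ref{model}) by $(1-t)(x_1+a)+t(b-x_1)$. By (\ref{adm}) and continuity, the resulting function is centered for some $t\in[0,1]$. This proves the converse in Theorem \ref{main}(a).

Up to a dilation and a constant factor, a cone profile that is positive at both endpoints is the function $E(\beta r)$ on $[0,1]$, shifted so that $r=M(\beta)$ becomes the origin. The remaining profiles occur only for $\gamma>0$ and are the limits as $\beta\to-1/\gamma$ and $\beta\to\infty$. Hence (\ref{C}) follows from Theorem \ref{main}(b).

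One more example gives the lower bound in (\ref{two}). Let $1\le p\le n$, and let $\|\cdot\|_T$ be the gauge of a cone of revolution $T$ with vertex $-p\theta$ and with base centered at $\theta$. The centroid of $T$ is $\frac{n-p}{n+1}\theta$. Integration over level sets shows that the center of mass of $e^{-\|x\|_T}$ is $n+1$ times this point. So $f(x)=e^{-\|x+(n-p)\theta\|_T}$ is centered, and
$$
\int_0^\infty s^{p-1}f(s\theta)ds=e^{p-n}\Gamma(p),\qquad
\int_0^\infty s^{p-1}f(-s\theta)ds\ge\int_0^\infty s^{p-1}e^{-s/p}ds=p^p\Gamma(p).
$$
Thus the best constant for log-concave functions is at least $(p/e)^pe^n$. If $e\sqrt n\le p\le n$, then $\Gamma(p+1)\ge(p/e)^p$ gives
$$
\frac1{\Gamma(p)}\int_0^ns^{p-1}e^sds<\frac{n^pe^n}{\Gamma(p+1)}\le\Big(\frac{en}p\Big)^pe^n\le\Big(\frac pe\Big)^pe^n,
$$
so (\ref{C0}) fails in this range.

\section{The one-dimensional case}

For $n=1$, condition (\ref{adm}) says that $g$ is centered, and Theorem \ref{main} is a version of the localization lemma. We recall its mechanism only to explain the plan. Write a log-concave function as
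$$
f=\min(f,e^\lambda)+(f-e^\lambda)_+
$$
with $\lambda$ affine. Both terms are log-concave. The two coefficients of $\lambda$ can be chosen so that each term is centered and carries half of the mass. Since (\ref{weights}) is linear in $f$, only the functions that cannot be split in this way matter, and those are exponential.

In $\R^n$ there are $n+1$ coefficients and $n+1$ conditions, so the splitting is still available. Two further things have to be done. We must justify restricting a decomposition of measures to a line, which has measure zero. We must also find where the center of mass of an exponential function on an arbitrary convex body can lie on a chord.

\section{Splitting a function in two}\label{split}

Let $f$ be centered and $\gamma$-concave, and let $\lambda$ be affine. Clearly $\min(f,E(\lambda))$ is $\gamma$-concave. So is $(f-E(\lambda))_+$. Indeed, for $\gamma=1/m>0$ the region under the graph of its $\gamma$-th power is given by
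$$
f(x)>0,\quad z>0,\quad \big(z^m+(1+\gamma\lambda(x))_+^m\big)^{1/m}\le f(x)^\gamma,
$$
and is convex because $m\ge1$. For $\gamma=0$, use the inequality $\log(e^z+e^{\lambda(x)})\le\log f(x)$ in the same way.

Fix $0<t<1$. We claim that for every sufficiently large ball $\Omega$ centered at the origin there is an affine $\lambda$ such that $h_t=\mathbf 1_\Omega\min(f,E(\lambda))$ satisfies
\begin{equation}\label{half}
\int h_t\psi=t\int f\psi\qquad\text{for all affine }\psi .
\end{equation}
On the finite-dimensional space of affine functions consider
$$
\Phi(\lambda)=\int_\Omega\int_0^{\lambda(x)}\min(f(x),E(\tau))\,d\tau\,dx-t\int_{\R^n}f\lambda .
$$
The function $\tau\mapsto\min(f(x),E(\tau))$ is continuous and increases from $0$ to $f(x)$. Hence $\Phi$ is convex and differentiable, and
$$
\lim_{r\to+\infty}\frac{\Phi(r\lambda)}r=(1-t)\int_{\R^n}f\lambda_++t\int_{\R^n}f\lambda_--\int_{\R^n\setminus\Omega}f\lambda_+ .
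$$
For large $\Omega$ this is positive for all $\lambda\ne0$. Then $\Phi$ attains its minimum, and (\ref{half}) is the equation for a critical point.

\section{Replacing $f$ by $\gamma$-affine functions}\label{extreme}

Put $\alpha=\gamma/(1+n\gamma)$. A probability measure $\nu$ is \emph{$\alpha$-concave} if
$$
\nu((1-t)X_0+tX_1)\ge\big((1-t)\nu(X_0)^\alpha+t\nu(X_1)^\alpha\big)^{1/\alpha}
$$
for $0<t<1$ and all compact $X_0,X_1$ of positive measure, with the geometric mean on the right if $\alpha=0$. This property passes to weak limits, as one sees by applying it to small neighborhoods of $X_0$ and $X_1$. We use two known results.

By Borell's theorem \cite{Bo}, a measure on $\R^n$ that is not supported by a hyperplane is $\alpha$-concave exactly when it has a $\gamma$-concave density. Moreover, any $\alpha$-concave measure is a point mass or has a log-concave density on the affine hull of its support. By Fradelizi's theorem \cite{F}, every centered log-concave function $h$ on $\R^n$ satisfies $\sup h\le e^nh(0)$.

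Let $f$ be as in Theorem \ref{main}(a), normalized so that $d\mu=f\,dx$ is a probability measure. Let $\mathcal P$ be the weakly compact set of $\alpha$-concave probability measures that have center of mass at the origin and are carried by the support of $\mu$. By Milman's theorem, the extreme points of the closed convex hull of $\mathcal P$ belong to $\mathcal P$. By Choquet's theorem (see \cite{P} for both),
$$
\mu=\int\nu\,d\Pi(\nu)
$$
for a probability measure $\Pi$ carried by these extreme points.

Let $U(x,r)$ be the open ball with center $x$ and radius $r$, and define the jointly measurable function
$$
f_\nu(x)=\liminf_{j\to\infty}\frac{\nu(U(x,1/j))}{\vol_n U(x,1/j)}.
$$
Fatou's lemma gives $\int f_\nu(0)d\Pi(\nu)\le f(0)<\infty$. The origin lies in the relative interior of the support of $\nu$, so $f_\nu(0)=\infty$ if that support has dimension less than $n$. Consequently, $\Pi$-almost every $\nu$ is full-dimensional and has density $f_\nu$.

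For such $\nu$, all the averages in the definition of $f_\nu$ are at most $e^nf_\nu(0)$, which is a $\Pi$-integrable bound. They converge at every point off the boundary of the support of $\nu$, hence at all but at most two points of the line $\R\theta$. By Fubini's theorem, for almost every $s$ they converge at $s\theta$ for $\Pi$-almost every $\nu$. Dominated convergence now yields
\begin{equation}\label{mix}
f(s\theta)=\int f_\nu(s\theta)\,d\Pi(\nu)\qquad\text{for almost every }s.
\end{equation}

Finally, let $\nu$ be a full-dimensional extreme point. Apply Section \ref{split} to its density, with $t=1/2$ and with $\Omega$ containing the support. Then $2h_{1/2}$ and $2(f_\nu-h_{1/2})$ are densities of members of $\mathcal P$ whose average is $\nu$. Therefore $\min(f_\nu,E(\lambda))=f_\nu/2$, that is, $f_\nu=2E(\lambda)$ in the interior of the support. A positive multiple of a $\gamma$-affine function is $\gamma$-affine. So, apart from its boundary values, $f_\nu$ is $\gamma$-affine on a convex body.

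\section{The comparison cone}

To finish the proof of Theorem \ref{main}(a), let $f=E(\lambda)\mathbf 1_K$ be centered and $\gamma$-affine on a convex body $K$. We must show that $f(s\theta)$ is admissible. Let $K\cap\R\theta=[-a\theta,b\theta]$. It suffices to prove the first inequality in (\ref{adm}), since the second follows on replacing $\theta$ by $-\theta$.

Move the origin to the boundary point $-a\theta$. Put $e=(a+b)\theta$ and $c=a/(a+b)$. The chord is now $[0,e]$ and the center of mass of $f$ is $ce$. Our goal becomes
\begin{equation}\label{goal}
c\le\frac{\int_0^1r^nf(re)dr}{\int_0^1r^{n-1}f(re)dr}.
\end{equation}
Let $\|x\|=\inf\{t>0:x\in tK\}$. Polar coordinates provide a finite measure $\omega$ on the set of far endpoints $y$ of the chords of $K$ issuing from the origin, such that
$$
\int_K\psi=\int\!\!\int_0^1\psi(ry)r^{n-1}dr\,d\omega(y)
$$
for integrable $\psi$. Here $\|ry\|=r$. Since $\|\cdot\|$ is convex, Jensen's inequality gives
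\begin{equation}\label{jensen}
c=\|ce\|\le\frac{\int\|x\|f(x)dx}{\int f}.
\end{equation}

If $f(0)=0$, then $\gamma>0$ and $f(ry)=r^{1/\gamma}f(y)$. In this case the right-hand sides of (\ref{goal}) and (\ref{jensen}) coincide, and we are done.

Otherwise we may assume that $f(0)=1$, so that $\lambda$ is linear. Put $\beta=\lambda(e)$. Then (\ref{goal}) reads $c\le M(\beta)$, and
\begin{gather*}
\int f=\int I_n(\lambda(y))d\omega,\qquad
\int\|x\|f=\int I_{n+1}(\lambda(y))d\omega,\\
c\beta\int f=\int\lambda f=\int\lambda(y)I_{n+1}(\lambda(y))d\omega .
\end{gather*}
Thus $c\beta$ is a weighted average of the numbers $\lambda(y)M(\lambda(y))$. By continuity there is $\kappa\in\lambda(K)$ with $\kappa M(\kappa)=c\beta$. Choose $q>0$ so that
\begin{equation}\label{match}
\int f=qI_n(\kappa),\qquad\text{and hence}\qquad\int\lambda f=q\kappa I_{n+1}(\kappa).
\end{equation}
In other words, we have found a cone on which all rays look alike, and which has the same mass and the same mean value of $\lambda$ as $f$. We shall show that
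\begin{equation}\label{key}
\int\|x\|f\le qI_{n+1}(\kappa).
\end{equation}

Let $G(t)=(1+\gamma t)E(t)$, so that $G'=(1+\gamma)E$. Whenever $1+\gamma t\ge0$,
\begin{equation}\label{parts}
\begin{aligned}
G(t)&=kI_k(t)+(1+(k+1)\gamma)\,tI_{k+1}(t),\\
\int_0^1r^{k-1}G(tr)dr&=I_k(t)+\gamma tI_{k+1}(t).
\end{aligned}
\end{equation}
The first identity is obtained by integrating the derivative of $r^kG(tr)$ over $[0,1]$. Define
$$
V(r)=\int G(r\lambda(y))d\omega(y),\qquad V_0(r)=qG(r\kappa),\qquad0\le r\le1.
$$
By (\ref{match}) and (\ref{parts}) with $k=n$,
$$
V(1)=V_0(1),\qquad\int_0^1r^{n-1}(V-V_0)dr=0 .
$$
If $\gamma>0$, then $V(r)^{\gamma/(1+\gamma)}$ is the $L^{1+1/\gamma}(\omega)$-norm of $1+\gamma r\lambda$, so it is convex in $r$, while $V_0^{\gamma/(1+\gamma)}$ is affine. If $\gamma=0$, then $\log V$ is convex and $\log V_0$ is affine. In either case the set $\{V\le V_0\}$ is an interval $[r_0,1]$. Therefore
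$$
\int_0^1r^n(V-V_0)dr=\int_0^1r^{n-1}(r-r_0)(V-V_0)dr\le0 .
$$
On the other hand, (\ref{parts}) with $k=n+1$ gives
$$
(1+\gamma)I_{n+1}(t)=(1+(n+2)\gamma)\int_0^1r^nG(tr)dr-\gamma G(t).
$$
Integrate this with $t=\lambda(y)$ against $\omega$, and subtract $q$ times the same identity with $t=\kappa$. The terms $V(1)$ and $V_0(1)$ cancel, and (\ref{key}) follows.

By (\ref{jensen}), (\ref{match}) and (\ref{key}), the number $\tau=c/M(\kappa)$ lies in $(0,1]$. Since $\kappa M(\kappa)=c\beta$, we have $\kappa=\tau\beta$, and so $c=\tau M(\tau\beta)$. The last expression is the center of mass of $r^{n-1}E(\beta r)$ on $[0,\tau]$. It does not exceed the center of mass of the same function on $[0,1]$, which is $M(\beta)$. This proves (\ref{goal}), and with (\ref{mix}) it proves Theorem \ref{main}(a).

\section{Arbitrary weights}

Suppose that (\ref{weights}) holds for cone profiles, and let $g$ be admissible on $[-a,b]$. The integral $\int_{-a}^{b'}s(s+a)^{n-1}g(s)ds$ is negative for $b'=0$ and non-negative for $b'=b$. Hence the restriction of $g$ to some $[-a,b']$ is a cone profile. Passing to this restriction keeps the left-hand side of (\ref{weights}) and does not increase the right-hand side. So (\ref{weights}) holds for $g$. By part (a), it holds for all $f$ with bounded support.

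For a general $f$, take the functions $h_t\le f$ of Section \ref{split}. They are centered and $\gamma$-concave, and have bounded supports. Since $\int(f-h_t)=(1-t)\int f$, they converge to $f$ almost everywhere along some sequence $t\to1$. They then converge at every interior point $x$ of the support of $f$. Indeed, $x$ lies in arbitrarily small simplices whose vertices $x_i$ are points of convergence, and $f(x)\ge h_t(x)\ge\min_ih_t(x_i)$. Now (\ref{weights}) for $h_t$ and Fatou's lemma give (\ref{weights}) for $f$. Theorem \ref{main} is proved, and so is (\ref{C}).

\section{Moving along the family of cones}

We now evaluate (\ref{C}). The value $\beta=0$ gives the ratio $n^p$. For $\beta\ne0$, put $\varepsilon=\operatorname{sign}\beta$ and rescale the profile to $g(s)=E(\varepsilon s)$ on $[-a,b]$, where
$$
a=\frac{|\beta|M(\beta)}{1+\gamma\beta M(\beta)},\qquad b=\frac{|\beta|(1-M(\beta))}{1+\gamma\beta M(\beta)}.
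$$
The ratio in (\ref{C}) becomes $A/B$, with
$$
A=\int_0^as^{p-1}g(-s)ds,\qquad B=\int_0^bs^{p-1}g(s)ds.
$$
For each $\varepsilon$, the point $(a,b)$ runs along a smooth curve issuing from $(0,0)$. The number $|\beta|M(\beta)$ is the center of mass of $r^{n-1}E(\varepsilon r)$ on $[0,|\beta|]$. It has positive derivative in $|\beta|$, and so does $a$. Also, $z=a/b=M/(1-M)$ increases with $\beta$, because $E(\beta'r)/E(\beta r)$ increases in $r$ for $\beta'>\beta$.

The curve satisfies $J(a,b):=\int_{-a}^bs(s+a)^{n-1}g(s)ds=0$. Set
$$
\delta=\varepsilon\gamma,\quad\eta=\varepsilon(1+\gamma),\quad\rho=n+\eta a,\quad W=z+1-\rho,
$$
and let $Z=\int_{-a}^b(s+a)^{n-1}g(s)ds$. Integrating the derivatives of $(s+a)^nG(\varepsilon s)$ and $s(s+a)^{n-1}G(\varepsilon s)$ over $[-a,b]$, and using $J=0$, we get
$$
(a+b)^nG(\varepsilon b)=\rho Z,\qquad b(a+b)^{n-1}G(\varepsilon b)=Z+(1-\delta a)\partial_aJ.
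$$
Since $\partial_bJ=b(a+b)^{n-1}g(b)$, it follows that $\rho>0$ and
$$
(1+\delta b)\partial_bJ=\frac{\rho Z}{z+1},\qquad(1-\delta a)\partial_aJ=-\frac{WZ}{z+1}.
$$
Moreover $W>0$. Indeed, $\partial_aJ=-ag(-a)<0$ for $n=1$, while for $n\ge2$ the equation $J=0$ gives $\partial_aJ=-\frac{n-1}a\int_{-a}^bs^2(s+a)^{n-2}g\,ds<0$. So we may parametrize the curve in such a way that
$$
\dot a=(1-\delta a)b\rho>0,\qquad\dot b=(1+\delta b)bW>0.
$$
Then $\dot z=(z+1)(\rho-z-\delta a)$, and
$$
H:=\frac{dA}{dB}=z^{p-1}\,\frac{G(-\varepsilon a)}{G(\varepsilon b)}\,\frac\rho W .
$$
The logarithmic derivatives of the last two factors are
$$
-\eta b(z+1)\qquad\text{and}\qquad\frac{\eta b(z+1)(1-\delta a)-\dot z}W.
$$
Their sum is $(\eta b-1)\dot z/W$. Since $z(1-\eta b)=W+n-1$, we arrive at
\begin{equation}\label{H}
\frac{\dot H}H=\Big(p-2-\frac{n-1}W\Big)\frac{\dot z}z .
\end{equation}

Suppose that $p\le2+(n-1)/W$ on both curves. Then $H$ is a non-increasing function of $\beta$ on each of them. The ratio $A/B$ is the average of $H$, with respect to $dB$, over the part of the curve between $(0,0)$ and $(a,b)$, and it tends to $n^p$ at $(0,0)$. Hence $A/B$ is a non-increasing function of $\beta$ on the whole range. The supremum in (\ref{C}) is then the limit at the left end of this range, where $\varepsilon=-1$, $a\to n/(1+\gamma)$ and $b\to1/\gamma$. This limit is the right-hand side of (\ref{C0}) if $\gamma=0$, and of (\ref{Cm}) if $\gamma=1/m$.

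Our supposition certainly holds for $p\le2$, which proves (\ref{Cm}).

\section{The log-concave constant}

Let $\gamma=0$, and let $\sigma^2$ be the variance of the probability density $Z^{-1}(s+a)^{n-1}e^{\varepsilon s}$ on $[-a,b]$. Its mean is zero. Integrating the derivative of $(s+a)^n(b-s)e^{\varepsilon s}$ gives $nb-a+\varepsilon(ab-\sigma^2)=0$, that is,
\begin{equation}\label{W}
W=1-\varepsilon\sigma^2/b.
\end{equation}
If $\varepsilon=1$, then $W<1$, so $2+(n-1)/W\ge n+1$.

Let $\varepsilon=-1$. Then $\rho=n-a>0$ and $\sigma^2=a-b\rho<n$. A non-negative random variable $X$ with a log-concave density satisfies $\mathbb EX^2\le2(\mathbb EX)^2$; see \cite{KPB}. Applied to $b-s$, this gives $\sigma\le b$. Hence $W\le1+\sigma\le1+\sqrt n$, and
$$
2+\frac{n-1}W\ge1+\sqrt n .
$$
By the previous section, this proves (\ref{C0}).

Now let $1\le p\le n$. By (\ref{H}), the ratio on the curve $\varepsilon=1$ is at most $n^p$, which is a limit of ratios on the other curve. So it suffices to consider $\varepsilon=-1$. We use $t^pe^{-t}\le(p/e)^p$ for $t>0$. If $b\le\sqrt n$, then (\ref{W}) gives $a=n-z+\sigma^2/b\le n-z+b$, and
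$$
A/B\le z^pe^{a+b}\le z^pe^{-z}e^{n+2b}\le(p/e)^pe^{n+2\sqrt n}.
$$
If $b>\sqrt n$, then $A\le n^pe^n/p$ and $B\ge n^{p/2}e^{-\sqrt n}/p$, so again
$$
A/B\le n^{p/2}e^{n+\sqrt n}\le(p/e)^pe^{n+2\sqrt n}.
$$
Together with Section \ref{examples}, this proves (\ref{two}).

Finally, for every $p>0$ the quantity $A$ is bounded on both curves, $B$ increases along them, and $A/B\to n^p$ at $(0,0)$. Hence $C_{n,p}(0)<\infty$. Since $\gamma$-concave functions are log-concave, $C_{n,p}(\gamma)\le C_{n,p}(0)$. Theorem \ref{const} is proved.

\section{Convex bodies}

Let $\gamma=1/m$ and let $F\subset\R^d$ be an $m$-dimensional subspace. By Brunn's theorem, $f(x)=\vol_m(K\cap(x+F))$ is a centered $\gamma$-concave function on $F^\perp\cong\R^n$. Polar coordinates in the span of $Q$ give
$$
\vol_{m+p}(K\cap(F\pm Q))=\int_{Q\cap S^{n-1}}\int_0^\infty s^{p-1}f(\pm s\theta)\,ds\,d\theta .
$$
So the inequality of Corollary \ref{cones} follows from Theorem \ref{const}.

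To see that it is sharp, take a cone profile $g$ on $[-a,b]$ and the centered convex body
\begin{equation}\label{body}
K=\{(x,y)\in\R^n\times\R^m:\ -a\le x_1\le b,\ |x'|\le x_1+a,\ |y|\le g(x_1)^{1/m}\}.
\end{equation}
For $F=\{0\}\times\R^m$, the function $f$ is a multiple of (\ref{model}). Let the $p$-dimensional cone $Q$ shrink to the positive $x_1$-axis. The inner integral above is continuous in $\theta$, so the ratio of the two volumes tends to the ratio $A/B$ of the profile $g$.

For Corollary \ref{centroids}, take $F=Y\cap\theta^\perp$. Then $\langle c,\theta\rangle$ is the center of mass of $s\mapsto f(s\theta)$. By Theorem \ref{main}(a), it is a weighted average of centers of mass of admissible functions, whose supports $[-a,b]$ have length at most $w$. Suppose that such a function becomes a multiple of $E(\beta r)$ when $[-a,b]$ is mapped onto $[0,1]$. Then $a/(a+b)\le M_n(\beta)$ by (\ref{adm}), and its center of mass is
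$$
(a+b)M_1(\beta)-a\ge-(a+b)\big(M_n(\beta)-M_1(\beta)\big)\ge-Dw.
$$
The same bound holds, by passing to the limit, for a function vanishing at an endpoint. Thus $\langle c,\theta\rangle\ge-Dw$, and we may replace $\theta$ by $-\theta$. For the bodies (\ref{body}), with $\theta$ along the $x_1$-axis, we have $\langle c,\theta\rangle=-(M_n(\beta)-M_1(\beta))w$. So $D$ cannot be decreased.

\end{document}
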